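\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sE}{\mathscr E}
\newcommand{\sD}{\mathscr D}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
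\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}
\numberwithin{equation}{section}

\title{Half-integral levels over any base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a reductive group scheme $G$ on a smooth curve over an arbitrary base scheme, we classify all factorization super central extensions of the loop group of $G$ by $\Gm$. They are equivalent to factorization super line bundles on the affine Grassmannian, and to $\vartheta$-data whose bilinear form takes values in Cartier divisors supported on the diagonal. Over a reduced base this form is integral. In particular, the condition on the commutator in Zhao's classification over a field is automatic in every characteristic. Over a nonreduced base, new extensions appear.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

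\section*{Introduction}

Relative determinants of lattices define a central extension of $k(\!(t)\!)^\times$ by $k^\times$, which goes back to Tate \cite{Tate}. If the puncture moves on a smooth curve $X$ and several punctures are allowed to collide, it becomes a \emph{factorization super central extension} of the loop group $L\Gm$, and its commutator is the Contou-Carr\`ere symbol. What are all such extensions of $LG$, for a reductive group $G$?

Zhao \cite[Theorem 3.4.5]{Zh} answered this question under two hypotheses. The first is that $X$ is a curve over a field. The second is that the commutator is \emph{tame}: on the loop group of the radical of $G$, it is a product of powers of the Contou-Carr\`ere symbol. He identified these extensions, which he calls half-integral levels, with factorization super line bundles on the affine Grassmannian and with a twisted form of the data proposed by Brylinski and Deligne \cite[Questions 12.13(iii)]{BrD}. He also proved that tameness is automatic in characteristic zero.

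We remove both hypotheses.

\begin{thmx}[Theorem \ref{thm-main}]\label{thmx-main}
Let $S$ be any scheme, $X\to S$ a smooth separated curve, and $G$ a reductive group $X$-scheme. There are canonical equivalences between the Picard groupoids of:
\begin{enumerate}
\item all factorization super central extensions of $LG$ by $\Gm$;
\item factorization super line bundles on $\Gr_G$;
\item quadruples $(\beta,F,Q,\varphi)$ as in \S\ref{void-theta-G}, when a maximal torus $T\subset G$ is given.
\end{enumerate}
\end{thmx}

The data in (3) differ from the classical ones in one respect. The bilinear form $\beta$ takes values in the sheaf of Cartier divisors on $X\times_SX$ supported on the diagonal $\Delta$. This sheaf is $\ZZ\Delta$ exactly when $X$ is reduced.

\begin{corx}[Corollary \ref{cor-reduced}]\label{corx-reduced}
Suppose that $S$ is reduced, for example the spectrum of $\ZZ$ or of any field. Then every factorization super central extension of $LG$ has tame commutator, and every factorization pairing $L\Gm\otimes L\Gm\to\Gm$ is a power of the Contou-Carr\`ere symbol.
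\end{corx}

This contradicts \cite[Example 3.3.6]{Zh}, where a commutator that is not tame is built from the Frobenius in characteristic $p$. We explain in Remark \ref{rem-frobenius} why that construction is not defined over the Ran space. Such commutators do exist, but they come from nilpotents in the base. For $S=\Spec k[\epsilon]/\epsilon^2$ and $X=\mathbb A^1_S$, one of the extensions of $L\Gm$ has commutator
\begin{equation}\label{eq-wild}
(u,v)\mapsto 1+\epsilon\operatorname{Res}\bigl((u'/u)\,d(v'/v)\bigr).
\end{equation}
For a different characterization of the Contou-Carr\`ere symbol, by invariance under changes of coordinate, see Levashev \cite{Le}.

Combining Theorem \ref{thmx-main} with the $\mathrm K$-theoretic classification in \cite[Theorem 2.2.3]{Zh} gives a comparison with $\mathrm K$-theory that has no condition on the commutator. In characteristic $2$ it has an extra factor, which is absent from \cite{Zh}.

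\begin{corx}[Corollary \ref{cor-K}]
Let $X$ be a smooth curve over a field $k$, with a square root of its canonical bundle, and let $G$ be equipped with a maximal torus. The Picard groupoids of Theorem \ref{thmx-main} are equivalent to $\Gamma_e(BG,\underline{\mathrm K}{}^{\mathrm{super}}_{[1,2]})$ if $\operatorname{char}k\ne2$, and to its product with $\Hom(\pi_1G,\ZZ/2)$ if $\operatorname{char}k=2$.
\end{corx}

Before \cite{Zh}, factorization line bundles were classified on spaces of colored divisors by Beilinson and Drinfeld \cite[\S3.10]{BeD}, and on $\Gr_G$ by Gaitsgory \cite{Ga} and Tao--Zhao \cite{TZ} under a restriction on the characteristic. All of these works take place over a field.

\subsection*{Structure of the article}

In \S\ref{sec-statements}, we give the definitions, state the theorem, and deduce the corollaries. The proof occupies \S\ref{sec-proofs}. Its outline is that of \cite[\S4]{Zh}: we treat tori and simply connected groups, then descend along $G_\ssc\rtimes T\to G$. Two of the steps need different methods.

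For tori, we cover $\Gr_T$ by schemes which are finite and flat over powers of $X$. This reduces every question to the collision of two points, over any base. Tao \cite{Tao} proved that $\Gr_G$ is reduced in characteristic zero and suggested basing a classification on this. Our covers play that role. We construct the extensions by an explicit cocycle, in the spirit of the bicharacter construction of vertex algebras \cite{Bo}.

For the descent, the difficulty is that a loop in $G$ has no evident fppf local lift to $G_\ssc\rtimes T$. Earlier proofs use derived proper descent, following Gaitsgory. We show instead that loops lift after a \emph{universally injective} ring extension (Proposition \ref{prop-lift}), so that classical descent of modules applies. The simply connected case rests on theorems of Faltings \cite{Fa} over $\ZZ$.

We do not extend the $\mathrm K$-theoretic classification to new bases, and we do not construct the direct transgression from $\mathrm K$-theory asked for in \cite{Zh}.

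\section{Statements}\label{sec-statements}

Fix a scheme $S$ and a smooth separated morphism $X\to S$ of relative dimension $1$. Powers of $X$ are taken over $S$, and $\omega$ is the relative canonical bundle. Test schemes $Z=\Spec R$ are affine $S$-schemes.

\subsection{Factorization}

\begin{void}
A $Z$-point of $\Ran$ is a nonempty finite subset $x^I$ of $X(Z)$. Let $\Gamma$ be the sum of the graphs of the $x^i$, and put $D=\Spec\lim_n\sO(n\Gamma)$ and $\mathring D=D\setminus\Gamma$. Here $\sO(n\Gamma)$ is the ring of functions on the finite $Z$-scheme $n\Gamma$. There is a natural map $D\to X$; for nonaffine $X$, see \cite[Theorem 1.1]{Bh}. For an affine $X$-scheme $Y$, the $X$-morphisms $\mathring D\to Y$ and $D\to Y$ form presheaves $LY$ and $L^+Y$ over $\Ran$. Their points are called loops and arcs.

For a reductive group $X$-scheme $G$, the presheaf $\Gr_G$ classifies $G$-torsors on $D$ trivialized on $\mathring D$. Over each point of $\Ran$, it is the \'etale quotient $LG/L^+G$. By Beauville--Laszlo gluing, one may replace $D$ with $X_Z$ in its definition. Subscripts denote base change along maps to $\Ran$.
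\end{void}

\begin{void}
These presheaves take unions of points with disjoint graphs to products. A \emph{factorization super line bundle} on one of them is a $\ZZ/2$-graded line bundle $\sL$ with isomorphisms $\sL_{x^I\sqcup x^J}\cong\sL_{x^I}\boxtimes\sL_{x^J}$ for disjoint $x^I,x^J$. These must be associative, and commutative for the Koszul sign rule. A \emph{factorization function} is an automorphism of the trivial object.

A \emph{factorization super central extension} of $LG$ is a factorization super line bundle $\sE$ on $LG$ with an associative isomorphism $\sE(g)\otimes\sE(g')\cong\sE(gg')$ of factorization super line bundles on $L(G\times G)$. The generators of $\sE$ then form a central extension by $\Gm$. We write $\tilde g$ for a local lift of $g$, and $|g|$ for the parity of $\sE(g)$.

These are the definitions of \cite[\S3.1]{Zh}. Let $\CE(G)$ be the Picard groupoid of factorization super central extensions of $LG$, and $\FL(G)$ that of factorization super line bundles on $\Gr_G$.
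\end{void}

\begin{void}\label{void-hartogs}
Let $Y$ be a scheme flat over $X^I$. Its \emph{disjoint locus} is the open subscheme where no two of the $x^i$ meet. Its \emph{simple locus} is the one where at most one pair meets. We use the following principle throughout.
\begin{itemize}
\item[(H)] A section of a line bundle on $Y$ is determined by its restriction to the disjoint locus. A section over the simple locus extends uniquely to $Y$.
\end{itemize}
For $Y=X^I$, the complements have fiberwise codimension at least $1$ and $2$ in a smooth $S$-scheme, so this is \cite[11.10.10, 19.9.8]{EGA}. The general case follows by flat base change.
\end{void}

\begin{void}\label{void-standard}
Let $T\subset G$ be a maximal torus. Call $x^I$ \emph{standard} if $(G,T)$ is split over $D$, and some \'etale coordinate $t$ identifies $D$ with the disc of $t(x^I)\in\mathbb A^I(Z)$. In that case $L_{x^I}G$ and $\Gr_{G,x^I}$ come by base change from $\mathbb A^I_\ZZ$ and a Chevalley group.

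\'Etale locally near a geometric point $z$ of $Z$, every $x^I$ is a disjoint union of standard points. Indeed, group the $x^i$ by their values at $z$. For each group, an \'etale neighborhood of the common value which splits $(G,T)$ acquires a section over $\Gamma$, hence over $D$.
\end{void}

Given a symmetric open neighborhood $U\subset X^2$ of $\Delta$, call $x^I$ \emph{$U$-small} if all pairs $(x^i,x^j)$ land in $U$. The next lemma is a variant of results of Cliff \cite{Cl}.

\begin{lem}\label{lem-local}
The groupoids $\CE(G)$ and $\FL(G)$, and the group of factorization functions on $LG$, are unchanged if only $U$-small points are allowed in their definitions. They form stacks on the site of separated \'etale $X$-schemes.
\end{lem}
\begin{proof}
Zariski locally on $Z$, any $x^I$ has a partition into mutually disjoint $U$-small parts, obtained by grouping as above. Two such partitions have a common refinement. Given an object over $U$-small points, its tensor products over these partitions are therefore identified transitively by factorization. They glue to its unique extension.

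For a separated \'etale map $X'\to X$, let $U'\subset (X')^2$ be the complement of $(X'\times_XX')\setminus\Delta$. A $U'$-small point has the same disc as its image in $X$, so the first assertion defines pullback to $X'$. If $X'\to X$ is surjective, any $x^I$ has a $U'$-small lift \'etale locally near $z$: choose one preimage of each of the distinct points $x^i(z)$. Two or three such lifts define a small point of the double or triple fiber product of $X'$ over $X$. Hence descent data glue uniquely.
\end{proof}

\subsection{Symbols and divisors}

\begin{void}
Let $T$ be an $X$-torus with sheaf of cocharacters $\Lambda$. The \emph{commutator} of $\sE\in\CE(T)$ is
\[
[u,v]=(-1)^{|u||v|}\,\tilde u\tilde v\tilde u^{-1}\tilde v^{-1}.
\]
With this sign it is a \emph{factorization pairing}, that is, a bimultiplicative factorization function on $L(T\times T)$.

The \emph{Tate extension} in $\CE(\GL_n)$ assigns to $g$ the graded line $\det(\sO_D^n/N)\otimes\det(g\sO_D^n/N)^{-1}$, where $N=\sO_D(-m\Gamma)^n$ and $m\gg0$. This construction works over any ring, see \cite{BBE}. For $n=1$, its commutator is the \emph{Contou-Carr\`ere symbol} $\langle\cdot,\cdot\rangle$.

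A loop $u$ in $\Gm$ has a divisor $\dv u$, which is a difference of effective relative Cartier divisors supported on $\Gamma$. For an arc $h$ and an effective divisor $E$, let $h(E)$ be the norm of $h|_E$, and extend multiplicatively in $E$. When $\dv u$ is effective, $h$ acts on $\det(\sO_D/u\sO_D)$ by its norm. Hence
\begin{equation}\label{eq-cc}
\langle h,u\rangle=\langle u,h\rangle^{-1}=h(\dv u).
\end{equation}

An integral bilinear form $b$ on $\Lambda$ defines a pairing $\langle\cdot,\cdot\rangle_b$ on $LT$ by $\langle u^\lambda,v^\mu\rangle_b=\langle u,v\rangle^{b(\lambda,\mu)}$. These are the \emph{tame} pairings.
\end{void}

\begin{void}
A \emph{divisor supported on $\Delta$} is a line bundle on $X^2$ with a trivialization off $\Delta$, up to isomorphism. Such divisors are the sections of $\Gr_{\Gm,X}\to X$, so they form an \'etale sheaf $\sD$ on $X$. Let $t$ be an \'etale coordinate and put $\xi=t(x)-t(y)$. By the structure of units of Laurent series rings \cite{CC}, a section of $\sD$ locally has a unique equation of the form
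\begin{equation}\label{eq-normal}
\xi^n(1+a_1\xi^{-1}+\dots+a_m\xi^{-m}),
\end{equation}
where the $a_i$ are nilpotent functions of $y$. Thus $\sD=\ZZ\Delta$ if and only if $X$ is reduced.

For $\gamma\in\sD$, put $\omega^\gamma=\sO(-\gamma)|_\Delta$. The flip $\sigma$ of $X^2$ induces an isomorphism
\begin{equation}\label{eq-flip}
\omega^\gamma\cong\omega^{\sigma^*\gamma}.
\end{equation}
For $\gamma=n\Delta$, this is multiplication by $(-1)^n$ on $\omega^{\otimes n}$.
\end{void}

\subsection{Classification}

\begin{void}
A \emph{$\vartheta$-datum} on $\Lambda$ is a pair $(\beta,F)$, where:
\begin{enumerate}
\item $\beta:\Lambda\otimes\Lambda\to\sD$ satisfies $\beta(\mu,\lambda)=\sigma^*\beta(\lambda,\mu)$;
\item $F$ assigns a super line bundle $F(\lambda)$ to each local section $\lambda$ of $\Lambda$, together with isomorphisms
\[
F(\lambda)\otimes F(\mu)\otimes\omega^{\beta(\lambda,\mu)}\cong F(\lambda+\mu)
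\]
which are associative, and commutative with respect to \eqref{eq-flip} and the Koszul sign rule.
\end{enumerate}
They form a Picard groupoid $\Theta(\Lambda)$, which satisfies \'etale descent on $X$. Those with $\beta=b\Delta$ for an integral form $b$ are the $\vartheta$-data of \cite[\S3.10]{BeD}.
\end{void}

\begin{void}\label{void-theta-G}
Let $T\subset G$ be a maximal torus. Let $G_\ssc$ be the simply connected cover of the derived group, with maximal torus $T_\ssc$ and cocharacters $\Lambda_\ssc\subset\Lambda$. We write $\alpha$ for a coroot and $\check\alpha$ for the corresponding root. Let $\Quad$ be the group of Weyl-invariant integral quadratic forms on $\Lambda_\ssc$.

Each $Q\in\Quad$ determines a canonical $\vartheta$-datum $\nu_Q$ on $\Lambda_\ssc$, constructed in \S\ref{void-nu}. Its form is $b_Q\Delta$, where $b_Q(\lambda,\mu)=Q(\lambda+\mu)-Q(\lambda)-Q(\mu)$. Its value at a coroot $\alpha$ is $(\mathfrak g_{\check\alpha}\otimes\omega)^{\otimes Q(\alpha)}$.

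Let $\Theta_G(\Lambda)$ be the Picard groupoid of quadruples $(\beta,F,Q,\varphi)$, where $(\beta,F)\in\Theta(\Lambda)$ and $Q\in\Quad$ satisfy
\begin{equation}\label{eq-weyl}
\beta(\lambda,\alpha)=Q(\alpha)\,\check\alpha(\lambda)\,\Delta\qquad\text{for all $\lambda\in\Lambda$ and all coroots $\alpha$,}
\end{equation}
and $\varphi$ is an isomorphism from $\nu_Q$ to the restriction of $(\beta,F)$ to $\Lambda_\ssc$. If $T$ is split and simple roots are chosen, $\varphi$ amounts to one isomorphism $(\mathfrak g_{\check\alpha}\otimes\omega)^{\otimes Q(\alpha)}\cong F(\alpha)$ for each simple coroot.

For $\beta=b\Delta$, condition \eqref{eq-weyl} says that $b$ is Weyl-invariant and restricts to $b_Q$. Over a field, $\nu_Q$ is the $\omega$-twist of the Brylinski--Deligne extension of $\Lambda_\ssc$ \cite[\S4.3.6]{Zh}, so $\Theta_G(\Lambda)$ is the groupoid $\vartheta^{\mathrm{super}}_{G,+}(\Lambda)$ of \cite[\S3.4.4]{Zh}. (Conventions for labeling points of $\Gr_T$ differ by $\lambda\mapsto-\lambda$, which gives equivalent groupoids.)
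\end{void}

\begin{thm}\label{thm-main}
For every reductive group $X$-scheme $G$, there is a canonical equivalence $\CE(G)\cong\FL(G)$. For a maximal torus $T\subset G$, restriction to $T$ and $G_\ssc$ gives an equivalence $\FL(G)\cong\Theta_G(\Lambda)$.

The commutator of an extension on $LT$ is determined by $\beta$. It equals $\langle\cdot,\cdot\rangle_b$ if and only if $\beta=b\Delta$.
\end{thm}

In particular, over any base, the classical data classify the extensions whose commutator on $LT$ is tame.

\begin{cor}\label{cor-reduced}
If $S$ is reduced, every factorization pairing on the loop group of an $X$-torus is tame. In particular, every object of $\CE(G)$ has tame commutator. If $X$ is not reduced, then over some open subscheme of $X$ there is an object of $\CE(\Gm)$ whose commutator is not tame.
\end{cor}
\begin{proof}
If $S$ is reduced, then $\sD=\ZZ\Delta$, and Lemma \ref{lem-pairing} below gives the first assertion. If $X$ is not reduced, then locally there are a coordinate $t$ and a function $\epsilon$ on $S$ such that $\epsilon^2=0$ and $\epsilon\neq0$ on $X$. Apply Theorem \ref{thm-main} to $\beta(1,1)=\dv(1+\epsilon\xi^{-2})$, with $F$ trivial and $\omega^\beta$ trivialized by this symmetric equation.
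\end{proof}

By Lemma \ref{lem-pairing}, the commutator of the last extension is \eqref{eq-wild}.

\begin{rem}\label{rem-frobenius}
In \cite[Example 3.3.6]{Zh}, the Frobenius twist of $L\Gm$ relative to $\Ran$ is identified with $L\Gm$, on the grounds that $x^I$ and its Frobenius pullback have graphs with the same support. But for $X=\mathbb A^1_{\mathbb F_p}$ and the tautological point $x$, these graphs are $t=x$ and $t=x^p$. The relative Frobenius therefore does not give an endomorphism of $L\Gm$ over $\Ran$.

That example is used in \cite[Remark 3.3.10]{Zh} to conclude that $\Gr_{\Gm}$ is not reduced in the sense of \cite{Tao} in characteristic $p$. It is in fact reduced, see \S\ref{void-families}.
\end{rem}

\begin{cor}\label{cor-K}
Let $X$ be a smooth curve over a field $k$. Fix a square root $\omega^{1/2}$ and a maximal torus $T\subset G$, and put $\mathcal K=\Gamma_e(BG,\underline{\mathrm K}{}^{\mathrm{super}}_{[1,2]})$, as defined in \cite{Zh}. Then $\CE(G)\cong\mathcal K$ if $\operatorname{char}k\ne2$, and $\CE(G)\cong\mathcal K\times\Hom(\pi_1G,\ZZ/2)$ if $\operatorname{char}k=2$.
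\end{cor}
\begin{proof}
Write $\beta=b\Delta$, and let $|\lambda|$ be the parity of $F(\lambda)$. By \cite[Theorem 2.2.3]{Zh}, followed by the twist by $(\omega^{1/2})^{b(\lambda,\lambda)}$, the groupoid $\mathcal K$ is the full subgroupoid of $\Theta_G(\Lambda)$ on which $|\lambda|\equiv b(\lambda,\lambda)\bmod 2$.

Commutativity for $\lambda=\mu$ says that $(-1)^{|\lambda|}=(-1)^{b(\lambda,\lambda)}$ in $k$. This forces the congruence if $\operatorname{char}k\neq2$. If $\operatorname{char}k=2$, then $\lambda\mapsto|\lambda|-b(\lambda,\lambda)$ defines a functor $\Theta_G(\Lambda)\to\Hom(\Lambda/\Lambda_\ssc,\ZZ/2)$ with fiber $\mathcal K$. It is split by giving the trivial datum an arbitrary parity.
\end{proof}

\begin{rem}
In characteristic $2$, forgetting the parity of the Tate extension gives an ordinary factorization central extension of $L\Gm$ with $b(1,1)=1$. Extensions by $\mathrm K_2$ have even forms. So in this characteristic the comparisons in \cite[Corollary 3.4.7]{Zh} and \cite{TZ} require the additional condition that $b$ be even.
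\end{rem}

\section{Proofs}\label{sec-proofs}

We construct the functor $\CE(G)\to\FL(G)$ in \S\ref{sec-arcs}. We prove Theorem \ref{thm-main} for tori in \S\ref{sec-tori} and for simply connected groups in \S\ref{sec-sc}. The lifting result of \S\ref{sec-pure} then gives the general case in \S\ref{sec-descent}.

Recall that a morphism of Picard groupoids is fully faithful if, for each object, every trivialization of its image lifts to a unique trivialization of the object.

\subsection{Arc groups}\label{sec-arcs}

\begin{prop}\label{prop-arcs}
Let $Y$ be a smooth affine $X$-scheme. Every factorization super line bundle $\sL$ on $L^+Y$ has a unique factorization trivialization.
\end{prop}
\begin{proof}
The scheme $Y_I=L^+_{X^I}Y$ is a limit of smooth affine Weil restrictions, so it is flat over $X^I$. For $J\subset I$, let $\sL_J$ be the pullback of $\sL$ along the restriction map $Y_I\to Y_J$.

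There is a unique divisor $\delta$ on $Y_{\{1,2\}}$, supported over $\Delta$, such that factorization extends to $\sL_{12}\cong(\sL_1\otimes\sL_2)(-\delta)$. By (H), it also extends to
\[
\sL_{123}\cong(\sL_1\otimes\sL_{23})(-\delta_{12}-\delta_{13}).
\]
Restriction to $x^2=x^3$ gives $\delta=2\delta$, so $\delta=0$. By (H) again, $\sL_I\cong\bigotimes_i\sL_i$ for all $I$.

On the diagonal of $X^2$ we obtain $\sL_1\cong\sL_1^{\otimes2}$. Thus $\sL_1$ is even and has a unique generator $\tau$ with $\tau\mapsto\tau\otimes\tau$. The generators $\bigotimes_i\tau_i$ are compatible with each diagonal $X^J\subset X^I$ of codimension one, as one checks over the disjoint locus of $X^J$. They define a factorization trivialization. Any other one also satisfies $\tau\mapsto\tau\otimes\tau$, so it agrees with this one by (H).
\end{proof}

\begin{void}
Taking $Y=G$ and $Y=G\times G$, we see that each $\sE\in\CE(G)$ has a unique factorization splitting over $L^+G$. We use it to lift arcs without further mention. Dividing by right multiplication gives a functor
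\begin{equation}\label{eq-functor}
\CE(G)\to\FL(G).
\end{equation}
It is natural in $G$ and commutes with \'etale localization on $X$ and base change in $S$.
\end{void}

\subsection{Tori}\label{sec-tori}

\begin{void}
Let $T$ be an $X$-torus. Points of $\Gr_T$ are $\Lambda$-valued relative divisors supported on $\Gamma$. Write $t_x$ for a local equation of the graph of $x$. For a tuple $\lambda^I$ in $\Lambda$, let $\iota_{\lambda^I}:X^I\to\Gr_T$ be the class of the loop $\prod_it_{x^i}^{\lambda_i}$.

Given $\sL\in\FL(T)$, put $\sL^{\lambda^I}=\iota_{\lambda^I}^*\sL$ and $F(\lambda)=\sL^\lambda$. Factorization extends to
\begin{equation}\label{eq-beta}
\sL^{\lambda,\mu}\cong(F(\lambda)\boxtimes F(\mu))(-\beta(\lambda,\mu))
\end{equation}
for a unique $\beta(\lambda,\mu)\in\sD$. By (H), it extends on $X^3$ to
\[
\sL^{\lambda,\mu,\nu}\cong(F(\lambda)\boxtimes\sL^{\mu,\nu})(-\beta(\lambda,\mu)_{12}-\beta(\lambda,\nu)_{13}).
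\]
Restriction to $x^2=x^3$ shows that $\beta$ is additive in the second variable. Commutativity of factorization gives $\beta(\mu,\lambda)=\sigma^*\beta(\lambda,\mu)$.

Restricting \eqref{eq-beta} to $\Delta$ gives a commutative product on $F$. It is associative, because both bracketings are the restriction to the main diagonal of the extension of the triple factorization isomorphism. We obtain a functor $\FL(T)\to\Theta(\Lambda)$.
\end{void}

\begin{prop}\label{prop-tori}
The functors $\CE(T)\to\FL(T)\to\Theta(\Lambda)$ are equivalences.
\end{prop}

By Lemma \ref{lem-local}, we may assume that $\Lambda$ has a basis $e_1,\dots,e_r$. The case $r=0$ follows from Proposition \ref{prop-arcs}, so let $r\geq1$.

\begin{void}\label{void-families}
Let $K$ be a nonempty finite set with a coloring $\kappa:K\to\{\pm e_1,\dots,\pm e_r\}$. Over $X^K$, let $\Gamma_k^\pm$ be the sum of the graphs of color $\pm e_k$. Define
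\[
M_K=\Bigl\{\,\textstyle\sum_kE_ke_k\ :\ -\Gamma_k^-\le E_k\le\Gamma_k^+\text{ for all }k\,\Bigr\}\subset\Gr_{T,X^K}.
\]
Thus $E_k+\Gamma_k^-$ ranges over the effective subdivisors of $\Gamma_k^++\Gamma_k^-$. These schemes have three properties.
\begin{enumerate}
\item $M_K$ is finite and flat over $X^K$. Indeed, a subdivisor is locally a factorization of a monic polynomial into two monic factors, and these are classified by a finite free algebra.
\item Over the disjoint locus, $M_K$ is the disjoint union of the sections $\iota_{\lambda^K}$ with $\lambda_j\in\{0,\kappa(j)\}$.
\item Every $Z$-point of $\Gr_T$ lifts to some $M_K$: repeat each $x^i$ sufficiently often in each color. Two lifts, to $M_K$ and $M_{K'}$, have the same image in $M_{K\sqcup K'}$ after sequences of \emph{moves}. A move is the map $M_K\to M_{K\sqcup\{j'\}}$ over $\Gr_T$ which sets $x^{j'}=x^j$ for some $j\in K$.
\end{enumerate}
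If $S$ is reduced, then so is $M_K$, by (1), (2) and (H). In that case every point of $\Gr_T$ factors through a reduced scheme.

The preimage of $M_K$ in $LT$ is an $L^+T$-torsor, so it is also flat over $X^K$. By (H), \emph{a factorization function on $LT$ is trivial if it is trivial on all loops $t_x^\lambda h$ at single points $x$, where $h$ is an arc.}
\end{void}

\begin{lem}\label{lem-ff}
The functor $\FL(T)\to\Theta(\Lambda)$ is fully faithful.
\end{lem}
\begin{proof}
Suppose that $\beta=0$ and that we are given even generators $\tau_\lambda$ of $F(\lambda)$ with $\tau_\lambda\tau_\mu=\tau_{\lambda+\mu}$. A factorization trivialization $\tau$ inducing them must equal $\boxtimes_j\tau_{\lambda_j}$ over the disjoint locus of $M_K$. It is therefore unique.

We claim that this generator extends to a generator over $M_K$. By (H) and factorization, it suffices to treat $K=\{i,j\}$. On each of the four sections $\iota_{\lambda,\mu}$, the generator $\tau_\lambda\boxtimes\tau_\mu$ extends across $\Delta$ and restricts there to $\tau_{\lambda+\mu}$.

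If $\kappa(i)\ne\pm\kappa(j)$, then $M_K$ is the disjoint union of these sections. Otherwise $M_K$ classifies subdivisors of $\Gamma=\Gamma_{x^i}+\Gamma_{x^j}$. Its components of degree $0$ and $2$ are sections. Its component of degree $1$ is $\Gamma$ itself, which consists of two sections glued along $\Delta$. These two sections have the same value of $\lambda+\mu$, so the generators glue. This proves the claim.

Compatibility with a move can be checked over the disjoint locus of its source, where it is the equality $\tau_\lambda\tau_0=\tau_\lambda$. So $\tau$ descends to $\Gr_T$. Compatibility with factorization can be checked over the disjoint locus of $M_{K\sqcup K'}$, where it holds by definition.
\end{proof}

\begin{void}
Let $p:LT\otimes LT'\to\Gm$ be a factorization pairing, for tori with cocharacters $\Lambda$ and $\Lambda'$. By Proposition \ref{prop-arcs}, $p$ is trivial on pairs of arcs. Define $\dv p:\Lambda\otimes\Lambda'\to\sD$ by
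\[
(\dv p)(\lambda,\mu)=\text{the divisor of }(x,y)\mapsto p_y(t_x^\lambda,t_y^\mu).
\]
Here $p_y$ is the pairing at the single point $y$, and $t_x$ is an arc at $y$ when $(x,y)\notin\Delta$. Changing the equations $t_x,t_y$ multiplies this function by a unit defined across $\Delta$, so the divisor is well defined. By \eqref{eq-cc}, we have $\dv\langle\cdot,\cdot\rangle_b=b\Delta$.
\end{void}

\begin{lem}\label{lem-pairing}
A factorization pairing $p$ is determined by $\dv p$. The commutator of $\sE\in\CE(T)$ has divisor $\beta$.
\end{lem}
\begin{proof}
For the first assertion, we may take $T=T'=\Gm$, $X=\Spec A$ with coordinate $t$, and $\dv p=0$. Put $t_x=t-t(x)$, so that $t_x=t_y-\xi$. Consider the character $\chi(h)=p_y(h,t_y)$ of $L_X^+\Gm$. On constants it is an $n$th power, and $\psi(z)=\chi(1-zt_y)$ is a unit of $A[z]$ with $\psi(0)=1$. We have
\[
p_y(t_x,t_y)=(-\xi)^n\psi(\xi^{-1}).
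\]
By the uniqueness of \eqref{eq-normal}, $n=0$ and $\psi=1$. Now $\chi$ factors through arcs modulo some power of $t_y$, and a polynomial with constant term $1$ is fppf locally a product of factors $1-zt_y$. Hence $\chi=1$.

The unit $p_{\{x,y\}}(t_x,t_y)$ is defined across $\Delta$, and equals $p_x(t_x,t_y)p_y(t_x,t_y)$ off $\Delta$. So the transpose of $p$ also has divisor zero, and $p_x(t_x,h)=1$ for all arcs $h$. It follows that $p_{\{x,y\}}(t_x,t_y)=1$, and restriction to $\Delta$ gives $p_x(t_x,t_x)=1$. By \S\ref{void-families} for $\Gm^2$, we get $p=1$.

For the second assertion, put $u=t_x^\lambda$ and $v=t_y^\mu$, and choose local generators $\tilde u_x$ of $F(\lambda)$ and $\tilde v_y$ of $F(\mu)$. Off $\Delta$, the loop $u$ is an arc at $y$ and $v$ is an arc at $x$. Since $\beta(\lambda,0)=\beta(0,\mu)=0$, the elements $\tilde u_x\boxtimes u$ and $v\boxtimes\tilde v_y$ extend across $\Delta$ to lifts of $u$ and $v$. Their product generates $\sL^{\lambda,\mu}$, and off $\Delta$ it equals
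\[
\tilde u_xv\boxtimes u\tilde v_y=[u,v]_y\cdot(\tilde u_xv\boxtimes\tilde v_yu).
\]
Right multiplication by arcs induces the identity on $\sL$. Comparing with \eqref{eq-beta}, we find that $[u,v]_y$ is an equation of $\beta(\lambda,\mu)$.
\end{proof}

This proves the last two sentences of Theorem \ref{thm-main}.

\begin{lem}\label{lem-exist}
Every $\vartheta$-datum $(\beta,F)$ comes from $\CE(T)$, locally on $X$.
\end{lem}
\begin{proof}
Let $\epsilon_k$ be the parity of $F(e_k)$. After shrinking $X$, we first find equations $f_{kl}$ of $\beta(e_k,e_l)$, on a symmetric neighborhood $U$ of $\Delta$, such that
\begin{equation}\label{eq-sym}
\sigma^*f_{lk}=(-1)^{\epsilon_k\epsilon_l}f_{kl}.
\end{equation}
Only the case $k=l$ needs an argument. By commutativity of $F$, the involution $\tilde\sigma=(-1)^{\epsilon_k}\sigma^*$ of $\sO(-\beta(e_k,e_k))$ is the identity along $\Delta$. So for a local generator $f$, the expressions
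\[
f'=\frac{t(x)f-t(y)\tilde\sigma f}{\xi},\qquad f''=\frac{f-\tilde\sigma f}{\xi}
\]
are $\tilde\sigma$-invariant sections. As $f=f'-t(y)f''$, one of them is a generator near any given point of $\Delta$.

Let $x^I$ be $U$-small, let $f$ be a unit on $U\setminus\Delta$, and let $E$ be an effective relative divisor supported on $\Gamma$. The map $D\times_ZE\to X^2$ lands in $U$, since its closed points do. Let $f(-,E)\in\sO(\mathring D)^\times$ be the norm of $f$ along $\mathring D\times_ZE\to\mathring D$, and extend multiplicatively in $E$. On a part of $x^I$ disjoint from $E$, this loop is an arc. We write $f(E',E)$ for its value on a divisor $E'$ supported there.

For loops $u=(u_k)$ and $v=(v_k)$ in $T$, put
\[
|u|=\sum_k\epsilon_k\deg\dv u_k,\qquad c(u,v)=\prod_{k,l}\langle u_k,f_{kl}(-,\dv v_l)\rangle.
\]
For loops at disjoint points with $U$-small union, put $\phi(u,v)=\prod_{k,l}f_{kl}(\dv u_k,\dv v_l)$. Both $c$ and $\phi$ are bimultiplicative. By \eqref{eq-sym} and \eqref{eq-cc},
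\begin{align}
\phi(v,u)&=(-1)^{|u||v|}\phi(u,v),\label{eq-phi}\\
c(u\sqcup u',v\sqcup v')&=c(u,v)\,c(u',v')\,\phi(u,v')^{-1}\phi(u',v)^{-1}.\notag
\end{align}

Let $\sE(u)$ be free on a generator $s(u)$ of parity $|u|$. Define the product and the factorization isomorphism by
\[
s(u)s(v)=c(u,v)s(uv),\qquad s(u\sqcup u')\mapsto\phi(u,u')\,s(u)\boxtimes s(u').
\]
Both are associative, and the second is commutative by \eqref{eq-phi}. Their compatibility is the identity
\[
c(u\sqcup u',v\sqcup v')\,\phi(uv,u'v')=(-1)^{|u'||v|}\phi(u,u')\phi(v,v')\,c(u,v)c(u',v'),
\]
which follows from the two identities above. By Lemma \ref{lem-local}, this defines $\sE\in\CE(T)$.

Since $c(u,h)=1$ for arcs $h$, the generator $s$ descends to $\Gr_T$. By \eqref{eq-beta}, the form of $\sE$ is then $(\dv f_{kl})=\beta$. So $(\beta,F)$ differs from the $\vartheta$-datum of $\sE$ by an even datum with form zero. This is a commutative extension of $\Lambda$ by $\Gm$, which is locally trivial.
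\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tori}]
By Lemmas \ref{lem-local}, \ref{lem-ff} and \ref{lem-exist}, it remains to show that \eqref{eq-functor} is fully faithful. Let $\sE\in\CE(T)$, and let $s$ be the pullback to $LT$ of a trivialization of its image in $\FL(T)$. We must show that $s$ is multiplicative.

By Lemma \ref{lem-pairing}, $\sE$ is commutative. Hence the factorization function $s(u)s(v)/s(uv)$ is invariant under arcs in both variables, and descends to $\Gr_{T\times T}$. By Lemma \ref{lem-ff}, it corresponds to a homomorphism $\Lambda\oplus\Lambda\to\Gm$. It is trivial when $u=1$ or $v=1$, so it is trivial.
\end{proof}

\subsection{Simply connected groups}\label{sec-sc}

\begin{void}
In this subsection, $G$ is semisimple and simply connected, with maximal torus $T$. We use the following results for a split group and its affine Grassmannian at one point, over $\ZZ$. They are due to Faltings \cite[Theorems 7, 8, 17]{Fa}; see also \cite[\S4]{Lo} and \cite[\S8]{HLR}.
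\begin{itemize}
\item[(F1)] The affine Grassmannian is the filtered union of its Schubert schemes $Y_\lambda$. These are $L^+G$-stable, projective and flat over $\ZZ$, and their geometric fibers are the Schubert varieties. Over a field, a Demazure resolution $\pi$ of a Schubert variety in the affine flag variety satisfies $R\pi_*\sO=\sO$.
\item[(F2)] Over an algebraically closed field, the Picard group of the affine Grassmannian is free, with one generator for each simple factor, detected by the degree on a Schubert line. These generators come from line bundles on $\Bun_G(\mathbb P^1_\ZZ)$.
\end{itemize}
We identify this Picard group with $\Quad$ by taking values on short coroots, and call the form of a line bundle its \emph{level}. The level is locally constant in families.

Let $V$ be the Lie algebra of a simple factor. The pullback of the Tate line bundle along $G\to\GL(V)$ has level $Q_V=\frac12\sum\chi^2$, summed over the weights of $V$ \cite{KNR}. The forms $Q_V$ span a subgroup of finite index in $\Quad$.
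\end{void}

\begin{lem}\label{lem-seesaw}
For any $Z$-point $x^I$, every function on $\Gr_{G,x^I}$ comes from $Z$. If a line bundle on $\Gr_{G,x^I}$ is trivial on geometric fibers, then any trivialization of it along the unit section extends uniquely.
\end{lem}
\begin{proof}
Let $G$ be split and $B=\mathbb A^I_\ZZ$. By \S\ref{void-standard} and cohomology and base change, it suffices to write $\Gr_{G,B}$ as a filtered union of closed subschemes $Y$, projective and flat over $B$, with $R\Gamma(Y_b,\sO)=k(b)$ on geometric fibers. The flatness argument is adapted from one of Louren\c co, recorded in \cite[Lemma 4.3.4]{Zh}.

Order $I$, and let $\widetilde Y$ be the twisted product of Schubert schemes $Y_{\lambda_i}$ placed at the $x^i$. It is projective and flat over $B$. The convolution map $m:\widetilde Y\to\Gr_{G,B}$ lands in a projective closed subscheme $P$.

A geometric fiber $m_b$ is a product of maps $Y_\lambda\mathbin{\tilde\times}\cdots\mathbin{\tilde\times}Y_\mu\to Y_{\lambda+\dots+\mu}$. The derived pushforward of $\sO$ along such a map is $\sO$, because the Demazure variety of a concatenated word maps to both source and target with this property. (The word need not be reduced, but (F1) extends to all words by induction. Adjoining a letter $s$ to $w$ gives a $\mathbb P^1$-bundle if $ws<w$, and otherwise a map whose source and target share a Demazure resolution.)

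The derived fibers of $Rm_*\sO$ over $B$ thus lie in degree zero. By the local criterion for flatness, it is a $B$-flat coherent sheaf whose formation commutes with base change. The map $\sO_P\to m_*\sO$ is surjective on fibers, hence surjective. It defines a flat closed subscheme $Y$ whose geometric fibers are products of Schubert varieties. These have the required cohomology, since Demazure varieties are iterated $\mathbb P^1$-bundles.

It remains to see that the $Y$ exhaust $\Gr_{G,B}$. A Noetherian ring embeds into a finite product of Artinian local rings, so it suffices to consider Artinian local points. Over such a ring, $\Gr_{G,x^I}$ is the product of the $\Gr_{G,x^i}$, with one $i$ chosen for each component of $\Gamma$. By (F1), the point lifts to $\widetilde Y$ once the $\lambda_i$ are large.
\end{proof}

\begin{prop}\label{prop-sc}
The functors $\CE(G)\to\FL(G)\to\Quad$, the second given by the level, are equivalences.
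\end{prop}
\begin{proof}
Given $Q$, there is a line bundle $\sO(Q)$ on $\Gr_G$, trivialized along the unit section, with level $Q$ on each factor of each geometric fiber. It exists at standard points by (F2). By Lemma \ref{lem-seesaw} it is unique up to unique isomorphism, so it glues and factorizes. Conversely, an object of $\FL(G)$ is uniquely trivialized along the unit section by Proposition \ref{prop-arcs}. It is then even, and Lemma \ref{lem-seesaw} identifies it uniquely with some $\sO(Q)$.

A loop $g$ preserves the level on geometric fibers, because there it is a product of elements of root subgroups and so is connected to $1$. Lemma \ref{lem-seesaw} gives a unique isomorphism
\[
\sO(Q)_g\otimes\sO(Q)_P\cong\sO(Q)_{gP},\qquad P\in\Gr_G,
\]
which is the identity at the unit section. By uniqueness it is associative and factorizes. It defines $\sE_Q\in\CE(G)$ with image $\sO(Q)$. The product of any extension with image $\sO(Q)$ descends to such an isomorphism, so it is this one.
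\end{proof}

\begin{void}\label{void-nu}
Let $\nu_Q\in\Theta(\Lambda)$ be the $\vartheta$-datum of the restriction of $\sO(Q)$ to $\Gr_T$. Its form is $b_Q\Delta$. Indeed, by locality and base change we may work on $\mathbb A^1_\ZZ$, where $\sD=\ZZ\Delta$ is torsion-free. We may then take $Q=Q_V$. In this case the restriction is a sum of Tate extensions, with form $(\sum\chi\otimes\chi)\Delta$.

Consequently $\sO(Q)$ restricts to the $Q(\alpha)$th power of the Tate line bundle on the $\mathrm{SL}_2$ attached to a coroot $\alpha$. The fiber of the Tate line bundle at $\operatorname{diag}(t_x,t_x^{-1})$ is $\mathfrak g_{\check\alpha}\otimes\omega$. This gives the value of $\nu_Q$ stated in \S\ref{void-theta-G}.
\end{void}

Let $T_\ad$ be the image of $T$ in the adjoint group.

\begin{lem}\label{lem-action}
For each $u\in L_{x^I}T_\ad(Z)$, conjugation by $u$ lifts uniquely to an automorphism of the central extension $\sE_{Q,x^I}$. The formula $p_Q(u,v)=u(\tilde v)\tilde v^{-1}$ defines a factorization pairing $LT_\ad\otimes LT\to\Gm$, with
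\[
(\dv p_Q)(\lambda,\alpha)=Q(\alpha)\,\check\alpha(\lambda)\,\Delta.
\]
\end{lem}
\begin{proof}
Two lifts differ by a character of $L_{x^I}G$. Over a strictly henselian local ring, $\sO(D)$ is a finite product of local rings with infinite residue fields. Then $G(D)$ is generated by root subgroups and is perfect. So the character is trivial on arcs and descends to $\Gr_{G,x^I}$, where it is trivial by Lemma \ref{lem-seesaw}.

Existence may now be checked fppf locally, at a standard point, and on generators of $LT_\ad$. A unit on $\mathring D$ is an arc times a ratio of monic polynomials with zeros supported on $\Gamma$. We may split these polynomials and adjoin their roots to $x^I$, which changes neither $D$ nor $\sE_Q$. So we may assume that $u$ is an arc or $u=(t-t(x^i))^\lambda$.

An arc acts on $\Gr_{G,x^I}$ and fixes the unit section. It preserves the level, since $L^+T_\ad$ has connected fibers. By Lemma \ref{lem-seesaw} it acts on $\sO(Q)$, hence on $\sE_Q$.

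In the second case we may take $Z=B=\mathbb A^I_\ZZ$. Let $\sE'$ be the difference between $\sE_Q$ and its pullback under conjugation by $u$. The scheme $L^+_BG$ is a limit of smooth $B$-schemes with geometrically integral fibers and with generic fibers $G^I\times\mathbb A^N$. Hence its Picard group vanishes, and the units on it and on its square come from $B$. So $\sE'$ splits uniquely over $L^+_BG$ and descends to a line bundle on $\Gr_{G,B}$.

The levels of this line bundle on geometric fibers are additive in $Q$. They vanish for $Q=Q_V$, since $u$ acts on the Tate extension of $L\GL(V)$ by an inner automorphism. Hence they always vanish. By Lemma \ref{lem-seesaw}, the line bundle has a unique trivialization normalized at the unit section, and this trivialization is multiplicative. Thus $\sE'$ is trivial, and the lift exists.

By uniqueness, the lifts form an action compatible with factorization, and $p_Q$ pulls back along $T\to T_\ad$ to the commutator. On $\mathbb A^1_\ZZ$, the form $\dv p_Q$ is therefore the unique $\ZZ\Delta$-valued extension of $b_Q\Delta$. This is the stated form. The general case follows by locality and base change.
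\end{proof}

\subsection{Pure covers}\label{sec-pure}

\begin{void}
A ring map $R\to R'$ is \emph{pure} if it is universally injective as a map of $R$-modules. Faithfully flat maps are pure, and so are maps with an $R$-linear retraction. Pure maps are stable under composition and base change. Modules, and the property of being finite projective, descend along them \cite[Tag 08WE]{St}. Hence so do super line bundles.

The proof of the next lemma extends a line bundle along the Abel--Jacobi map $y\mapsto t-y$ of local geometric class field theory \cite{CC,CH}. Its second step is a form of Cartier duality; compare \cite{AM}.
\end{void}

\begin{lem}\label{lem-pure}
Let $x^I\in\mathbb A^I(R)$, and let $N$ be a line bundle on $C=\mathbb P^1_R\setminus\Gamma$. There is a pure map $R\to R'$ such that $N$ is trivial on $\mathbb A^1_{R'}\setminus\Gamma$.
\end{lem}
\begin{proof}
We may assume that $R$ is Noetherian. As $C$ is affine, $N$ is the image of an idempotent matrix $e$ of some size $n$ over $\sO(C)$. Put $A=L^+_{x^I}\Gm$, and let $\widetilde A$ be the pullback of the Tate extension along
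\[
\rho:A\to L_{x^I}\GL_n,\qquad h\mapsto he+1-e.
\]

\emph{Step 1: $\widetilde A$ is commutative.} The commutator is a function on $A\times A$, so it factors through a quotient of finite type. It thus suffices to consider points with values in an Artinian local ring. Then $\mathring D$ is Artinian, so $e$ is conjugate over $\mathring D$ to a constant idempotent. Thus $\rho$ is conjugate into $L^+\GL_n$, over which the Tate extension splits.

\emph{Step 2: $\widetilde A$ splits after a pure extension.} As a scheme, $A$ is the product of an infinite affine space with the group of units of $\sO(\Gamma)$. The latter has coordinate ring $R[z_1,\dots,z_d][\mathrm{Nm}^{-1}]$, where $\mathrm{Nm}$ is the norm of $z_1+z_2t+\dots+z_dt^{d-1}$. Since $\mathrm{Nm}$ is monic in $z_1$, the ring $\sO(A)$ is a free $R$-module.

Let $M$ be the module of functions on $\widetilde A$ of weight one for $\Gm$. It is invertible over $\sO(A)$, hence projective over $R$. The group law makes it a cocommutative coalgebra, with coproduct $\delta$ and surjective counit $\varepsilon$. So $M^*=\Hom_R(M,R)$ is a commutative $R$-algebra with unit $\varepsilon$. Choose $m_0\in M$ with $\varepsilon(m_0)=1$, and put
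\[
J=\{\ell\in M^*:(\ell\ell')(m_0)=0\text{ for all }\ell'\in M^*\},\qquad R'=M^*/J.
\]
Evaluation at $m_0$ is an $R$-linear retraction $R'\to R$, so $R\to R'$ is pure.

Write $\delta m_0=\sum_im_i'\otimes m_i''$. As $M$ is projective, there is an element $\sum_j\ell_j\otimes m_j$ of $M^*\otimes M$ which, as an endomorphism of $M$, fixes every $m_i'$. For any $\ell\in M^*$, the functional $\sum_j\ell(m_j)\ell_j-\ell$ kills the $m_i'$, so it lies in $J$. Thus the image $\chi\in R'\otimes M$ of our element satisfies
\[
(1\otimes\ell)(\chi)=\ell\bmod J\qquad\text{for all }\ell\in M^*.
\]
In particular $\varepsilon(\chi)=1$. Moreover $\delta\chi=\chi\otimes\chi$, because $\ell\otimes\ell'$ takes the value $\ell\ell'$ on both sides, and these functionals separate the elements of $R'\otimes M\otimes M$. So $\chi$ is a character of $\widetilde A_{R'}$ which is the identity on $\Gm$.

\emph{Step 3: recovering $N$.} Let $y$ be the tautological point of $C^\circ=\mathbb A^1_{R'}\setminus\Gamma$, so that $t-y\in A(C^\circ)$. The matrix $g=(t-y)e+1-e$ is invertible on $\mathbb P^1_{C^\circ}$ away from the disjoint divisors $\Gamma$, $y$ and $\infty$. The modification $g\sO^n$ is isomorphic to $\sO^n$, so the ratio of their determinants of cohomology is trivial.

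This ratio is the product of three local relative determinants. The one at $\Gamma$ is the fiber of $\widetilde A$ at $t-y$, which is trivial by Step 2. The one at $y$ is $N|_{C^\circ}$. The one at $\infty$ is $(N|_\infty)^{-1}$. Therefore $N|_{C^\circ}$ comes from $R'$, and it becomes trivial on a Zariski cover of $\Spec R'$.
\end{proof}

\begin{void}
Let $G$ again be reductive, with maximal torus $T$. Multiplication gives a central extension
\[
1\to T_\ssc\to H\to G\to1,\qquad H=G_\ssc\rtimes T,
\]
whose kernel is embedded by $v\mapsto(v^{-1},v)$.
\end{void}

\begin{prop}\label{prop-lift}
Every $R$-point of $LG$ lifts to $LH$ after a pure extension of $R$. The same holds for $\Gr_H\to\Gr_G$.
\end{prop}
\begin{proof}
It suffices to treat a loop $g$ at a standard point. It defines a $G$-torsor $P$ on $\mathbb P^1_R$ with trivializations on $C$ and $D$. The map $\Bun_H(\mathbb P^1)\to\Bun_G(\mathbb P^1)$ is smooth because $H^2(\mathbb P^1,\sO)=0$, and surjective by Tsen's theorem. So $P$ lifts to an $H$-torsor, \'etale locally on $\Spec R$.

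The trivializations of $P$ reduce this lift to $T_\ssc$-torsors on $C$ and on $D$. The second is trivial Zariski locally on $\Spec R$. By Lemma \ref{lem-pure}, the first becomes trivial on $\mathbb A^1\setminus\Gamma$ after a pure extension. The resulting transition function on $\mathring D$ lifts $g$.
\end{proof}

\subsection{Descent}\label{sec-descent}

\begin{prop}\label{prop-semidirect}
Let $T'$ be an $X$-torus acting on $G_\ssc$ through a homomorphism $T'\to T_\ad$, and put $H'=G_\ssc\rtimes T'$. Then the functors
\[
\CE(H')\to\FL(H')\to\FL(G_\ssc)\times\FL(T')
\]
are equivalences.
\end{prop}
\begin{proof}
A central extension of a semidirect product amounts to central extensions of the two factors and a lift of the action \cite[1.7]{BrD}. By Lemma \ref{lem-action}, the lift exists uniquely and is compatible with factorization. No signs intervene, as $\sE_Q$ is even. By Propositions \ref{prop-tori} and \ref{prop-sc}, the composite is an equivalence. It remains to show that the second functor is fully faithful.

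Let $\sL\in\FL(H')$ have level zero on $\Gr_{G_\ssc}$, and fix a factorization trivialization on $\Gr_{T'}$. The latter is a section of $q:\Gr_{H'}\to\Gr_{T'}$, and the fiber of $q$ over the class of a loop $u$ is $u\cdot\Gr_{G_\ssc}$. If $\sL$ is trivial on the geometric fibers of $q$, then Lemma \ref{lem-seesaw} extends the trivialization uniquely, and the extension factorizes by uniqueness.

By factorization, we need only consider the fibers $t_x^\lambda\cdot\Gr_{G_\ssc,x}$. Over $X^2$, pull $\sL$ back along
\[
\Gr_{G_\ssc,y}\subset\Gr_{H',\{x,y\}}\xrightarrow{\ t_x^\lambda\ }\Gr_{H',\{x,y\}}.
\]
The level of the pullback is locally constant on $X^2$. Off $\Delta$, the loop $t_x^\lambda$ is an arc at $y$ and preserves the level, which is therefore zero. Hence the level is also zero on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-local}, we may assume that $G$ has a maximal torus $T$. The \v Cech nerve of $H\to G$ consists of the groups $H_n\cong G_\ssc\rtimes(T\times T_\ssc^n)$. The \v Cech nerves of $LH\to LG$ and $\Gr_H\to\Gr_G$ are $LH_\bullet$ and $\Gr_{H_\bullet}$. By Proposition \ref{prop-lift}, super line bundles descend along these maps and along their finite products. Hence
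\[
\CE(G)\cong\lim_n\CE(H_n),\qquad\FL(G)\cong\lim_n\FL(H_n).
\]
Proposition \ref{prop-semidirect} now shows that $\CE(G)\to\FL(G)$ is an equivalence.

The same descent identifies $\CE(G)$ with the groupoid of objects $\sE\in\CE(H)$ equipped with a factorization splitting $z$ over the kernel $LT_\ssc$ whose image is central. By Proposition \ref{prop-semidirect}, $\sE$ is given by a pair $(\sE_Q,\sE_T)$. Let $(\beta,F)$ be the $\vartheta$-datum of $\sE_T$.

A factorization trivialization $z$ of the super line bundle $\sE$ over the kernel is the same as an isomorphism $\varphi:\sE_Q|_{LT_\ssc}\cong\sE_T|_{LT_\ssc}$ of factorization super line bundles, through
\[
z(v)=\tilde v^{-1}\varphi(\tilde v).
\]
Conjugation by $z(v)$ lifts the identity of $LG_\ssc$. So $z(v)$ centralizes $\sE_Q$, by the uniqueness in Lemma \ref{lem-action}. It follows that $z(v)z(v')=(\tilde v\tilde v')^{-1}\varphi(\tilde v)\varphi(\tilde v')$, so $z$ is multiplicative if and only if $\varphi$ is. By Proposition \ref{prop-tori}, such a $\varphi$ is an isomorphism from $\nu_Q$ to $(\beta,F)|_{\Lambda_\ssc}$.

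Finally, conjugation by a lift of $u\in LT$ multiplies $z(v)$ by $p_Q(u,v)^{-1}[u,v]$. By Lemmas \ref{lem-pairing} and \ref{lem-action}, this pairing is trivial if and only if \eqref{eq-weyl} holds. Thus restriction to $T$ and $G_\ssc$ gives an equivalence $\CE(G)\cong\Theta_G(\Lambda)$. Since \eqref{eq-functor} is an equivalence and is natural in $G$, the same holds for $\FL(G)$. The assertions about the commutator were proved in Lemma \ref{lem-pairing}.
\end{proof}

\end{document}
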